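\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}

\title{A Short Proof of the Clustering Performance Bound\\ for the Empirical Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the bound of Liu and Pag\`es on the mean performance of an optimal quantizer of the empirical measure, for a distribution on $\R^d$ with a finite second moment. A single exchange argument takes the place of symmetrization, of the contraction principle and of the induction on the quantization level $K$. It rests on letting the random sign attached to a nearest center choose between two quantizers. The resulting bound is smaller than the original one and does not involve the radius of the optimal quantizers, so the estimates for polynomial and hyper-exponential tails follow without any asymptotic quantization theory. As a complement, we show that the logarithm in the rate $\mathcal{O}(\frac{\log n}{\sqrt n})$ for the normal distribution can be removed.
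\end{abstract}

\noindent\emph{keywords:} Clustering performance, Distortion function, Empirical measure, $K$-means, Optimal quantization.

\section{Introduction}

The $K$-means method \cite{Mac67} summarizes a data set by $K$ centers, placed so that the mean squared distance from an observation to its nearest center is minimal. Optimal quantization asks the same question for a probability distribution. Let $\mathcal{P}_p(\R^d)$ be the set of distributions on $\R^d$ with a finite $p$-th moment, and let $|\cdot|$ be the Euclidean norm. For a \emph{quantizer} $c=(c_1,\dots,c_K)\in(\R^d)^K$ and for $\mu\in\mathcal{P}_2(\R^d)$, set
\begin{equation}\label{defloss}
\ell(c,\xi):=\min_{1\le k\le K}|\xi-c_k|^2,\qquad
\D_{K,\mu}(c):=\int_{\R^d}\ell(c,\xi)\,\mu(d\xi).
\end{equation}
The function $\D_{K,\mu}$ is the \emph{distortion function}, and its minimizers are the \emph{optimal quantizers} of $\mu$ at level $K$. We write $e_{K,\mu}:=\D_{K,\mu}^{1/2}$ and $e^*_{K,\mu}:=\inf e_{K,\mu}$.

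Let $X,X_1,X_2,\dots$ be i.i.d.\ with distribution $\mu$, and let $\mu_n:=\frac1n\sum_{i=1}^n\delta_{X_i}$ be the empirical measure. The $K$-means of the sample form an optimal quantizer $x^{(n)}$ of $\mu_n$, which we take to be measurable. Its \emph{clustering performance} is
\[
\Delta_n:=\E\,\D_{K,\mu}(x^{(n)})-\inf_{y\in(\R^d)^K}\D_{K,\mu}(y).
\]

Consistency goes back to Pollard \cite{Pol82}. For $\mu$ supported in the ball $B(0,R)$, Biau, Devroye and Lugosi \cite{BDL08} proved that $\Delta_n\le 12KR^2/\sqrt n$. Liu and Pag\`es \cite[Theorem 4.1]{LP20} removed the assumption of bounded support. They showed that, if $\mu\in\mathcal{P}_2(\R^d)$ has at least $K$ points in its support, then
\begin{equation}\label{LP}
\Delta_n\le\frac{2K}{\sqrt n}\Big[r_{2n}^2+\rho_K(\mu)^2+2r_1\big(r_{2n}+\rho_K(\mu)\big)\Big],
\qquad r_n:=\Big\|\max_{1\le i\le n}|X_i|\Big\|_2,
\end{equation}
where $\rho_K(\mu)$ is the largest norm of a center in an optimal quantizer of $\mu$. Using the asymptotics of $\rho_K(\mu)$ from \cite{PS12}, they deduced explicit bounds for polynomial and hyper-exponential tails. This theorem, with its three parts, is the subject of the present paper.

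The proof in \cite{LP20} follows that of \cite{BDL08}. It symmetrizes the empirical process, writes $a\wedge b=\frac12(a+b-|a-b|)$, and applies the contraction principle \cite{LT91} inside an induction on $K$. For bounded support, the induction on $K$ can be replaced by Slepian's lemma \cite{MP10} or by Maurer's vector contraction inequality \cite[Section 3.2]{Mau16}. The latter is the shortest route we know of, and it is used for unbounded distributions in \cite{KKZ21}. It needs symmetrization, then an induction over the observations, and the lower Khintchine inequality inside that induction. Chaining gives the better dependence $\sqrt K$, up to logarithms, for bounded support \cite{FMN16,FR19,AC21}, but the proofs are much longer.

Our main result is Theorem \ref{main}, which gives, for every $\mu\in\mathcal{P}_2(\R^d)$,
\begin{equation}\label{ours}
\Delta_n\le\frac{K}{\sqrt n}\big(r_{2n}^2+4r_1r_{2n}\big).
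\end{equation}
This implies (\ref{LP}), and it gives $5KR^2/\sqrt n$ for bounded support. The proof passes over the observations once. At each one, the loss $\ell$ is exchanged for $K$ squared distances with random signs, after which the centers can be treated separately. The only inequality it quotes is that of Cauchy--Schwarz. Remark \ref{credit} says which ingredients are borrowed.

Section \ref{general} recalls the deterministic estimates of \cite{LP20}, and Section \ref{empirical} proves (\ref{ours}). The bounds under tail assumptions are derived in Appendix A. Appendix B, which is not needed for the theorem of \cite{LP20}, improves its dependence on $n$.

\subsection{A property of the optimal quantization}

We use only one geometric fact: centers outside a ball containing the data are useless.

\begin{proposition}\label{ball}
Let $X_1,\dots,X_n$ lie in the closed ball $B=B(0,R)$, and let $x$ be an optimal quantizer of $\mu_n$. There is $\tilde x\in B^K$ such that $\ell(x,\cdot)\le\ell(\tilde x,\cdot)$ on $\R^d$, with equality at $X_1,\dots,X_n$.
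\end{proposition}

\begin{proof}
If $|a|>R\ge|\xi|$, then $|\xi-a|^2-\big|\xi-R\frac{a}{|a|}\big|^2\ge(|a|-R)^2>0$. Hence no center outside $B$ is a nearest center of some $X_i$, since projecting it onto $B$ would decrease $\D_{K,\mu_n}$. Replace each such center by a copy of a center lying in $B$.
\end{proof}

\section{General case}\label{general}

For an arbitrary approximation $\nu$ of $\mu$, the performance is controlled by the quadratic Wasserstein distance $\W_2$. The argument is already short in \cite{LP20}. We include it for completeness and claim nothing new here.

\begin{theorem}[{\cite[Theorem 2.1]{LP20}}]\label{wass}
Let $\mu,\nu\in\mathcal{P}_2(\R^d)$ and let $x$ be an optimal quantizer of $\nu$. Then
\[
\D_{K,\mu}(x)-\inf\D_{K,\mu}\le4e^*_{K,\mu}\W_2(\mu,\nu)+4\W_2^2(\mu,\nu).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{wass}]
Put $w=\W_2(\mu,\nu)$. As $\ell(c,\cdot)^{1/2}$ is $1$-Lipschitz, Minkowski's inequality applied to couplings gives $|e_{K,\mu}-e_{K,\nu}|\le w$. So $e_{K,\mu}(x)\le e_{K,\nu}(x)+w\le e_{K,\nu}(y)+w\le e_{K,\mu}(y)+2w$ for every $y$. Minimize over $y$ and square.
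\end{proof}

\begin{remark}
Suppose that $y$ is optimal for $\mu$ and that the Hessian matrix of $\D_{K,\mu}$ is at least $\lambda^*\mathrm{I}$ on a ball around $y$ containing $x$. By Taylor's formula, $\frac{\lambda^*}{2}|x-y|^2$ is then at most the right-hand side above. Together with Pollard's consistency theorem, this is the rate for the quantizers in \cite[Theorem 2.2]{LP20}.
\end{remark}

\section{Empirical measure case}\label{empirical}

\begin{theorem}[Upper bound of the clustering performance]\label{main}
Let $K,n\ge1$ and $\mu\in\mathcal{P}_2(\R^d)$. Let $x^{(n)}$ be any optimal quantizer of $\mu_n$ at level $K$.
\begin{enumerate}[(a)]
\item \emph{General bound.} We have $\displaystyle\Delta_n\le\frac{K}{\sqrt n}\big(r_{2n}^2+4r_1r_{2n}\big)$.
\item \emph{Polynomial tail.} If $\mu\in\mathcal{P}_p(\R^d)$ with $p\ge2$, then
\[
\Delta_n\le5\cdot2^{2/p}\,\|X\|_p^2\cdot\frac{K}{\sqrt n}\,n^{2/p}.
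\]
\item \emph{Hyper-exponential tail.} If $L:=\log\big(2\,\E\,e^{\lambda|X|^\kappa}\big)$ is finite for some $\kappa\ge2$ and $\lambda>0$, then
\[
\Delta_n\le5\lambda^{-2/\kappa}(1\vee L)\cdot\frac{K}{\sqrt n}\big[1+(\log n)^{2/\kappa}\big].
\]
In particular, $\Delta_n\le C_\mu K(1+\log n)/\sqrt n$ for $\mu=\mathcal{N}(m,\Sigma)$. For $\mu=\mathcal{N}(0,\mathrm{I}_d)$ one can take $C_\mu=20(1+\frac d2)\log2$.
\end{enumerate}
\end{theorem}

By \emph{random signs} we mean independent variables that are uniform on $\{-1,1\}$. The minimum in (\ref{defloss}) is handled by the following lemma.

\begin{lemma}\label{sign}
Let $A,u_1,\dots,u_K$ be bounded real functions on a set $T$, let $u=\min_ku_k$, and let $\sigma_1,\dots,\sigma_K$ be random signs. For all $c,c'\in T$,
\[
\frac{A(c)+A(c')}{2}+u(c)-u(c')\le\E\sup_T\Big(A+2\sum_{k=1}^K\sigma_ku_k\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sign}]
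Choose $j$ with $u_j(c')=u(c')$. Bound the supremum from below by the value at $c$ if $\sigma_j=1$, and by the value at $c'$ if $\sigma_j=-1$. The other signs are centered given $\sigma_j$, so the expectation is at least
\[
\tfrac12\big(A(c)+2u_j(c)\big)+\tfrac12\big(A(c')-2u_j(c')\big).
\]
Finally, $u_j(c)\ge u(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $(X'_i)_{i\le n}$ be a copy of the sample and let $(\sigma_{ik})_{i\le n,\,k\le K}$ be random signs, the three families being independent. Set
\[
R:=\max_{1\le i\le n}|X_i|\vee|X_i'|,\qquad T:=B(0,R)^K,\qquad u_k(c,\xi):=|\xi-c_k|^2,
\]
so that $\|R\|_2=r_{2n}$ and $\ell=\min_ku_k$. For $0\le m\le n$ and $c\in T$, define
\[
H_m(c):=2\sum_{i\le m}\sum_{k=1}^K\sigma_{ik}\,u_k(c,X_i)+\sum_{m<i\le n}\big(\ell(c,X_i')-\ell(c,X_i)\big).
\]
On $T$, each $|H_m|$ is at most a constant times $R^2$, so the suprema below are integrable.

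\medskip
\noindent\textit{Step 1: $n\Delta_n\le\E\sup_TH_0$.} Let $\E'$ denote integration over the $X_i'$ only. Proposition \ref{ball}, with radius $\max_i|X_i|$, provides $\tilde x$ that does not depend on the $X_i'$ and lies in $T$. For every fixed $y\in(\R^d)^K$, the optimality of $x^{(n)}$ gives
\[
\D_{K,\mu}(x^{(n)})-\D_{K,\mu_n}(y)\le\D_{K,\mu}(\tilde x)-\D_{K,\mu_n}(\tilde x)=\frac1n\E'H_0(\tilde x)\le\frac1n\E'\sup_TH_0.
\]
Take expectations, use $\E\,\D_{K,\mu_n}(y)=\D_{K,\mu}(y)$, and optimize over $y$.

\medskip
\noindent\textit{Step 2: $\E\sup_TH_{m-1}\le\E\sup_TH_m$ for $1\le m\le n$.} Let $A$ be the sum of the terms with $i\ne m$, which are the same in $H_{m-1}$ and in $H_m$. Let $\E_m$ denote integration over $\sigma_{m1},\dots,\sigma_{mK}$ only, and put
\[
M(\xi):=\E_m\sup_T\Big(A+2\sum_{k=1}^K\sigma_{mk}\,u_k(\cdot,\xi)\Big).
\]
Apply Lemma \ref{sign} to the functions $u_k(\cdot,X_m')$ and the pair $(c,c')$, then to the functions $u_k(\cdot,X_m)$ and the pair $(c',c)$. The sum of the two inequalities is
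\[
\big[A(c)+\ell(c,X_m')-\ell(c,X_m)\big]+\big[A(c')+\ell(c',X_m)-\ell(c',X_m')\big]\le M(X_m')+M(X_m).
\]
Take the supremum over $c,c'\in T$, then the expectation. Exchanging $X_m$ and $X_m'$ changes neither $A$, nor $T$, nor the joint distribution. Hence each bracket contributes $\E\sup_TH_{m-1}$, and each term on the right contributes $\E\,M(X_m)=\E\sup_TH_m$.

\medskip
\noindent\textit{Step 3: Upper bound of $\E\sup_TH_n$.} The function $H_n$ is a sum of $K$ identically distributed terms, each involving one center. With $\sigma_i:=\sigma_{i1}$, $S:=\sum_i\sigma_i$ and $V:=\sum_i\sigma_iX_i$, we get
\[
\E\sup_TH_n=2K\,\E\sup_{|a|\le R}\sum_{i=1}^n\sigma_i|X_i-a|^2\le2K\,\E\big[R^2S^++2R\,|V|\big],
\]
where we expanded the square and used $\E\sum_i\sigma_i|X_i|^2=0$. The variable $S$ is symmetric and independent of $R$, with $\E\,S^+=\frac12\E|S|\le\frac12\sqrt n$. Moreover $\E|V|^2=nr_1^2$. By the Cauchy--Schwarz inequality,
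\[
n\Delta_n\le\E\sup_TH_0\le\E\sup_TH_n\le K\sqrt n\,\big(r_{2n}^2+4r_1r_{2n}\big).
\]
This proves (a). Parts (b) and (c) only require an estimate of $r_{2n}$, given in Appendix A.
\end{proof}

\begin{remark}[Relation to earlier proofs]\label{credit}
Replacing one term at a time while comparing two points of $T$ is the method behind the contraction principle \cite{LT91,MZ03}. The use of $K$ signs per observation is Maurer's \cite{Mau16}, whose key lemma is the closest relative of Lemma \ref{sign}. An exchange of $X_m$ and $X_m'$ inside such an induction occurs in \cite{MP19}. The ball of radius $R$ comes from \cite{LP20}, and Step 3 is the usual computation for one center \cite{BDL08,Mau16}.

The simplification lies in Lemma \ref{sign} and in the way it is applied. In \cite{Mau16}, an increment of the minimum is bounded by a Euclidean norm in $\R^K$. That norm is converted into the absolute value of a signed sum by the Khintchine inequality, with Szarek's constant $\sqrt2$ \cite{Sza76}, and the absolute value is then removed by symmetry. Letting the single sign $\sigma_j$ select the quantizer bypasses these three operations and saves the factor $\sqrt2$. Applying the lemma at both $X_m$ and $X_m'$ then makes a separate symmetrization unnecessary.
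\end{remark}

\section{Appendix}

\subsection{Appendix A: Proof of Theorem \ref{main} - (b) and (c)}

\begin{proof}
Since $r_1\le r_{2n}$, part (a) gives $\Delta_n\le5K\|R\|_2^2/\sqrt n$, where $R$ is the maximum of $2n$ copies of $|X|$.

(b) We have $\|R\|_2^2\le(\E\,R^p)^{2/p}\le(2n)^{2/p}\|X\|_p^2$.

(c) By Jensen's inequality, $\exp(\lambda\|R\|_2^\kappa)\le\E\,e^{\lambda R^\kappa}\le2n\,\E\,e^{\lambda|X|^\kappa}=ne^L$. As $2/\kappa\le1$,
\[
\|R\|_2^2\le\lambda^{-2/\kappa}(L+\log n)^{2/\kappa}\le\lambda^{-2/\kappa}(1\vee L)\big[1+(\log n)^{2/\kappa}\big].
\]
For $\mathcal{N}(m,\Sigma)$, take $\kappa=2$ and any $\lambda>0$ with $2\lambda\|\Sigma\|_{\mathrm{op}}<1$. For $\mathcal{N}(0,\mathrm{I}_d)$, the choice $\lambda=\frac14$ gives $L=(1+\frac d2)\log2>1$.
\end{proof}

These bounds contain parts (b) and (c) of \cite[Theorem 4.1]{LP20}.
\begin{itemize}
\item In part (b) of that theorem, the density equals $\tau|\xi|^{-\alpha}(\log|\xi|)^\beta$ for large $|\xi|$, with $\alpha>d+p$. Hence $\mu\in\mathcal{P}_p(\R^d)$. The constant obtained there is $6\cdot2^{2/p}\|X\|_p^2$.
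\item In part (c), the density equals $\tau|\xi|^{\alpha}e^{-\vartheta|\xi|^\kappa}$ for large $|\xi|$, so $L$ is finite for $\lambda=\vartheta/2$. The constant obtained there is at least $6(2/\vartheta)^{2/\kappa}(1\vee L)$.
\item For the normal distribution, the constant stated there is $24\big(1\vee\log(2\,\E\,e^{|X|^2/4})\big)$. Whenever it is finite, $\lambda=\frac14$ gives the same expression with $20$ in place of $24$.
\end{itemize}
Each bound in \cite{LP20} also has a nonnegative term coming from $\rho_K(\mu)$, which is absent here.

\subsection{Appendix B: Removing the logarithm}

Step 2 uses only two properties: $\ell=\min_ku_k$ on $T$, and the invariance of $T$ and of the functions $u_k$ under each exchange $X_m\leftrightarrow X_m'$. Another choice of $T$ and $u_k$ gives a better rate in $n$. Moment bounds for $K$-means that depend on the dimension appear in \cite{TD13,BLHK17}, and dimension-free bounds for robust variants of $K$-means appear in \cite{KKZ21}. As in those works, we use one center of small norm to control the loss.

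\begin{proposition}\label{moment}
If $2\le p\le4$ and $\mu\in\mathcal{P}_p(\R^d)$, then $\Delta_n\le200\,K\,\|X\|_p^2\;n^{2/p-1}$. In particular, $\Delta_n=\mathcal{O}(K/\sqrt n)$ as soon as $\mu$ has a finite fourth moment.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{moment}]
Let $\pi_t$ be the projection onto $B(0,t)$, and set
\[
s:=2\Big(\frac1n\sum_{i=1}^n\big(|X_i|^2+|X_i'|^2\big)\Big)^{1/2},\qquad
T:=\Big\{c:\min_k|c_k|\le s\Big\},\qquad
u_k(c,\xi):=\big|\xi-\pi_{2|\xi|+s}(c_k)\big|^2.
\]
We have $\min_k|x^{(n)}_k|\le|\xi|+\ell(x^{(n)},\xi)^{1/2}$ for every $\xi$. Take $L^2(\mu_n)$-norms and use $e_{K,\mu_n}(x^{(n)})\le e_{K,\mu_n}(0,\dots,0)$. This shows that $x^{(n)}\in T$, so Step 1 holds with $\tilde x=x^{(n)}$.

If $c\in T$, some center of norm at most $s$ is left fixed by $\pi_{2|\xi|+s}$ and lies within distance $|\xi|+s$ of $\xi$. A center that is moved is at distance at least $|\xi|+s$ from $\xi$, both before and after the projection. Hence $\ell=\min_ku_k$ on $T$, and Step 2 holds. With $t_i:=2|X_i|+s$, we obtain
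\[
n\Delta_n\le2K\,\E\sup_{a\in\R^d}\sum_{i=1}^n\sigma_i\big(|X_i-\pi_{t_i}(a)|^2-|X_i|^2\big).
\]

Condition on both samples and relabel so that $t_1\le\dots\le t_n$. We may assume $s>0$, since the sum vanishes otherwise. Write $a=|a|v$ with $|v|=1$. Then $\pi_{t_i}(a)=w_it_iv$, where $w_i:=1\wedge(|a|/t_i)$ is non-increasing in $i$ and lies in $[0,1]$. By summation by parts, the sum above is
\[
\sum_{i=1}^nw_i^2\,\sigma_it_i^2-2\Big\langle v,\sum_{i=1}^nw_i\,\sigma_it_iX_i\Big\rangle
\le\max_{j\le n}\Big|\sum_{i\le j}\sigma_it_i^2\Big|+2\max_{j\le n}\Big|\sum_{i\le j}\sigma_it_iX_i\Big|.
\]
Doob's inequality states that $\|\max_{j\le n}|Z_j|\|_2\le2\|Z_n\|_2$ for a square-integrable martingale $(Z_j)$. Since $|X_i|\le t_i/2$, the conditional expectation of the right-hand side is at most $4(\sum_it_i^4)^{1/2}$. As $2\le p\le4$, it follows that
\[
n\Delta_n\le8K\,\E\Big(\sum_{i=1}^nt_i^p\Big)^{2/p}\le8K\,n^{2/p}\,\big\|2|X_1|+s\big\|_p^2,
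\]
where $X_1$ again has its original label. Minkowski's inequality gives $\|s\|_p\le2\sqrt2\,\|X\|_p$, and $8(2+2\sqrt2)^2<200$.
\end{proof}

\end{document}
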